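# A short proof of adaptive rates in regression with one-sided errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jirak, Meister and Reiß showed that a boundary curve can be estimated when neither its smoothness nor the tail of the one-sided noise is known, with no loss of rate in $L_q$ and a logarithmic loss at a point. We give a short, self-contained proof of both risk bounds, under the same assumptions and for the same local polynomial fits and selection rule. The main simplification is that three order statistics suffice to calibrate the rule. The only tools beyond elementary probability are Markov's polynomial inequality and Hoeffding's inequality.

## 1. The problem and previous work

We observe
$$Y_i=f(x_i)-\xi_i,\qquad x_i=i/n,\qquad i=1,\dots,n.$$
The $\xi_i\ge0$ are independent, and $-\xi_i$ has distribution function $F_{x_i}$. For $0<p<1$ put
$$G_x(p)=-F_x^{\leftarrow}(1-p),\qquad u_x(p)=c_x\,p^{\gamma_x}\big(\log(1/p)\big)^{b_x},\qquad \gamma_x=1/a_x .$$
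Thus $G_{x_i}$ is a nondecreasing quantile function of $\xi_i$. We adopt Assumption 3.1 of [JMR]:

- **(A1)** $a_x>0$, $b_x\in\mathbb R$ and $c_x>0$ are Hölder continuous in $x\in[0,1]$.
- **(A2)** $\mathbb E\xi_i\le\mu$ for a constant $\mu$.
- **(A3)** $G_x(p)=u_x(p)\big(1+o(1/\log(1/p))\big)$ as $p\to0$, uniformly in $x$.

Let $\langle\beta\rangle$ be the largest integer strictly below $\beta$. The class $H_I(\beta,L)$ consists of the functions whose $\langle\beta\rangle$-th derivative is Hölder on $I$ with exponent $\beta-\langle\beta\rangle$ and constant $L$. We treat two problems together.

- **(P)** Pointwise loss. Here $\|\varphi\|=|\varphi(x_0)|$, $q=2$ and $\nu=n/\log n$. The class is $\mathcal F=H_{\mathcal N}(\beta,L)$, for a neighbourhood $\mathcal N$ of $x_0$ in $[0,1]$.
- **(L)** Global loss. Here $\|\cdot\|$ is the $L_q[0,1]$ norm, $1\le q<\infty$, and $\nu=n$. The class is $\mathcal F=H_{[0,1]}(\beta,L)$. As in [JMR], $a_x,b_x,c_x$ are constant; Section 4 removes this restriction. We put $x_0=1/2$.

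We write $a,b,c,\gamma,u$ for the values at $x_0$, and set
$$r_n=\nu^{-\beta/(a\beta+1)}(\log n)^{ab\beta/(a\beta+1)} .$$

Hall and Van Keilegom [HK] obtained optimal rates for known $a$ and known $\beta\le2$. Chichignoud [C] adapted to $\beta$ for a known noise law, at the price of a logarithmic factor. The main result of Jirak, Meister and Reiß [JMR, Theorems 3.2 and 3.3] is an estimator that uses none of $\beta,L,a,b,c$ and satisfies
$$\sup_{f\in\mathcal F}\mathbb E_f\|\hat f-f\|^q=O(r_n^q). \tag{1}$$
Their matching lower bounds are separate results, which we do not revisit.

Drees, Neumeyer and Selk [DNS] built on the deterministic error bound in [JMR] to obtain uniform rates. Selk, Tillier and Marigliano [STM] modified the proof of that bound to avoid complex roots and extended it to several variables. Neither paper reproves the adaptive result (1), and I know of no proof of it other than the original.

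## 2. The theorem

### The estimator

This part of the construction is that of [JMR, Section 2]. Fix a degree $d\ge0$ and let $I(x,h)=[x-h,x+h]\cap[0,1]$. Let $P_{x,h}$ be a polynomial of degree at most $d$ that minimises
$$\sum_{x_i\in I(x,h)}P(x_i)\quad\text{subject to}\quad P(x_i)\ge Y_i\ \text{ for all }x_i\in I(x,h).$$
This linear program is feasible and bounded below, so a minimiser exists. Ties are broken measurably.

Fix $\rho>1$. Let $h_k=h_0\rho^k$ for $0\le k\le K$, where $K$ is the last index with $h_K\le1$, and put $f_k(x)=P_{x,h_k}(x)$. Given critical values $z_k\in[0,1]$, Lepski's rule [Le] is
$$\hat k=\max\{k\le K:\ \|f_j-f_l\|\le z_j+z_l\text{ for all }l<j\le k\},\qquad \hat f=f_{\hat k}.$$

### The critical values

We use the following quantities, with no attempt to optimise constants:
$$D=(d+1)^2,\qquad J=128D^2,\qquad \Lambda=65D(168J+2),\qquad t=\sqrt{\log n}.$$
The noise level at bandwidth $h$ is
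$$\sigma(h)=\begin{cases}u\big(4\gamma J\log n/(nh)\big)&\text{in (P)},\\[2pt] \Gamma(1+q\gamma)^{1/q}\,u\big(6J/(nh)\big)&\text{in (L)}.\end{cases}\tag{2}$$
We estimate it in three steps.

1. Compute the fit $P=P_{x_0,n^{-1/2}}$ and the $N$ residuals $P(x_i)-Y_i$ in its window. Let $S(p)$ be the $\lceil Np\rceil$-th smallest residual.
2. Let $\hat u(p)=\hat c\,p^{\hat\gamma}(\log(1/p))^{\hat b}$ interpolate $S$ at $p=e^{-t},e^{-2t},e^{-4t}$. Explicitly, with $\ell_j=\log S(e^{-jt})$,
$$\hat\gamma=\frac{2\ell_2-\ell_1-\ell_4}{t},\qquad \hat b=\frac{3\ell_2-2\ell_1-\ell_4}{\log2},\qquad \log\hat c=\ell_1+\hat\gamma t-\hat b\log t .$$
3. Define $\hat\sigma$ by (2), with $\hat u,\hat\gamma$ in place of $u,\gamma$, and set
$$z_k=\min\{1,\,2\Lambda\hat\sigma(h_k)\}.\tag{3}$$
If $\hat\gamma\le0$ or any of these expressions is undefined, set $z_k=1$.

An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(n^{-v})$ for every $v$, uniformly in $f\in\mathcal F$.

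**Theorem.** *Assume (A1)–(A3) and $0<\beta\le d+1$. Suppose that $e^{t}\le nh_0\le n^{\eta}$ for some $\eta<a\beta/(a\beta+1)$ and all large n. Then, in both (P) and (L):*

**(a)** *The bound (1) holds for any data-dependent critical values $z_k\in[0,1]$ that, for some constant $C$, satisfy w.o.p.*
$$z_k\ge\Lambda\sigma(h_k)\quad(k<K),\qquad z_k\le C\sigma(h_k)\quad(k\le K).\tag{4}$$

**(b)** *The critical values (3) satisfy (4). Hence the resulting fully data-driven estimator satisfies (1).*

### Relation to the original, and what is new

The theorem gives the bounds of [JMR, Theorems 3.2 and 3.3] over their whole range of parameters, with the same logarithmic factors.

The ideal critical values in [JMR] are a constant multiple of $\sigma(h_k)$. This is exact in (P). In (L), the Gamma factor in (2) gives the leading term of an integral used there. The multiple is proportional to the unspecified constant in their Theorem 3.1, which can be taken as large as needed.

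As they point out in Section 3.2, their procedure does not depend on a particular tail estimator. It needs estimated critical values whose ratios to the ideal ones are close to 1, and this implies (4). Part (a) covers every such choice. Part (b) supplies one, so their negative Hill estimator is neither used nor analysed here.

The proof is simpler in three places.

| Step | In [JMR] | Here |
|---|---|---|
| Calibration | Negative Hill estimator, a second estimator for $b$, and two auxiliary Lepski procedures (Proposition 3.2, proved in the supplement) | Three order statistics and a fixed $3\times3$ linear system |
| Error of the fit | Sign sets and complex roots (Theorem 3.1, Lemma 6.1) | One derivative bound |
| Risk | A random oracle index, tail inversion, moments of extremes and a deviation lemma (Proposition 3.1, Lemmas 6.2–6.6) | A deterministic index and one good event, with a common argument for both losses |

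There are also two small gains. The ratio $\rho$ need not be an integer in (L). And besides the choice $h_0=n^{\eta-1}$ of [JMR], one may take $h_0=e^t/n$, which needs no prior lower bound on $a\beta$.

Several ideas are borrowed. Estimating a tail from a few order statistics goes back to Pickands [P], and extrapolating quantiles on the scale $\log(1/p)$ is studied by de Valk [V]. Residuals of boundary fits are used in [DNS]. Markov's inequality is the standard way to pass from a grid to an interval.

## 3. Proof

Throughout, $n$ is large. All $O$ and $o$ bounds are deterministic and uniform in $f$ and $k$. We use two classical inequalities.

- **Markov** [BE]. A polynomial $Q$ of degree at most $d$ satisfies $\max_I|Q'|\le 2d^2\max_I|Q|/|I|$ on any compact interval $I$.
- **Hoeffding** [H]. An average of $M$ independent variables with values in $[0,R]$ deviates from its mean by $s$ or more with probability at most $2e^{-2Ms^2/R^2}$.

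A closed subinterval of $[0,1]$ of length $\ell\ge1/n$ contains at least $\lfloor n\ell\rfloor\ge n\ell/2$ and at most $2n\ell$ design points.

We may assume that $\xi_i=G_{x_i}(U_i)$, with $U_i$ independent and uniform on $(0,1)$. For fixed $\delta>0$,
$$G_y(p)=u_x(p)\,(1+o(1/t))\quad\text{uniformly for }|x-y|\le n^{-\delta},\ \ 1/n\le p\le e^{-t/2}.\tag{5}$$
Indeed, (A3) gives this with $u_y$ in place of $u_x$. By (A1), $\log(u_y(p)/u_x(p))=O(|x-y|^\kappa\log n)$ for some $\kappa>0$.

On this range of $p$ the function $u$ is increasing. The range contains the arguments of $u$ in (2) for $h_0\le h\le1$. So $\sigma$ decreases on $[h_0,1]$, and $\sigma(h_0)\to0$.

### 3.1 The error of the fit

Cut $[x-h,x+h]$ into $2J$ closed intervals of length $h/J$, and call those contained in $[0,1]$ *cells*. As in [JMR], put
$$Z_h(x)=\max_{\text{cells }A}\ \min_{x_i\in A}\xi_i .$$

**Lemma 1.** *Let $J/n\le h\le1$, $I=I(x,h)$ and $f\in H_I(\beta,L)$. Then*
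$$\max_I|P_{x,h}-f|\le65D\,\big(Z_h(x)+2Lh^\beta\big).$$

*Proof.* Write $Z=Z_h(x)$ and $\Delta=Lh^\beta$. The Taylor polynomial $T$ of $f$ at $x$, of degree $\langle\beta\rangle\le d$, satisfies $|f-T|\le\Delta$ on $I$. Put $Q=P_{x,h}-T$. Let $\bar Q$ be its average over the design points in $I$, and let $\omega=\max_IQ-\min_IQ$.

Since $T+\Delta$ is feasible, $\bar Q\le\Delta$. Since $P_{x,h}$ is feasible, every cell contains a point where $Q\ge-Z-\Delta$.

As $|I|\ge h$, Markov's inequality applied to $Q$ minus its midrange gives $|Q'|\le D\omega/h$ on $I$. We use this twice. First, every point of $I$ lies in a cell or within $h/J$ of one, so
$$\min_IQ\ge-Z-\Delta-2D\omega/J .$$
Second, $Q\ge\min_IQ+\omega/2$ on a subinterval of length $h/(2D)$ that contains a maximiser. This subinterval holds at least a fraction $1/(16D)$ of the design points in $I$. Therefore
$$\frac{\omega}{32D}\le\bar Q-\min_IQ\le Z+2\Delta+\frac{\omega}{64D},$$
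and so $\omega\le64D(Z+2\Delta)$.

Finally, $Q$ takes a value at most $\Delta$ and a value at least $-Z-\Delta$. Hence $|P_{x,h}-f|\le|Q|+\Delta\le Z+2\Delta+\omega$ on $I$. ∎

### 3.2 The size of the noise

**Lemma 2.** *Fix $\delta>0$. The bounds*
$$\|Z_{h_k}\|\le168J\,\sigma(h_k)\qquad\text{for all }k\text{ with }h_k\le n^{-\delta}$$
*hold with probability $1-O(n^{-4\gamma}\log n)$ in (P), and w.o.p. in (L).*

*Proof.* There are $O(\log n)$ bandwidths, so it suffices to consider a single $h=h_k$.

*Case (P).* Put $p=4\gamma J\log n/(nh)$. The probability that a given cell has no $U_i\le p$ is at most $e^{-p(nh/J-1)}\le e\,n^{-4\gamma}$. If each cell has such a point, (5) gives $Z_h(x_0)\le2u(p)=2\sigma(h)$.

*Case (L).* Put $m=\lceil nh/(6J)\rceil$. Split the design into $M=\lfloor n/m\rfloor$ blocks of $m$ consecutive points, and discard the remainder. Then $n^\delta\le M\le6J/h$. Let $V_B$ be the smallest $\xi_i$ in block $B$.

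Each cell contains at least $2m$ design points, hence a whole block. So $Z_h(x)^q\le\sum_{B\subset I(x,h)}V_B^q$, and integrating over $x$ gives
$$\|Z_h\|^q\le2h\sum_BV_B^q\le\frac{12J}{M}\sum_BV_B^q.\tag{6}$$

The variables $W_B=\max\{1,\ m\min_{x_i\in B}U_i\}$ are independent, and $\mathbb P(W_B>w)\le e^{-w}$ for $w\ge1$. So w.o.p. all $W_B\le\log^2n$. On this event $\log W_B=o(\log m)$, and (5) gives
$$V_B\le(1+o(1))\,u(W_B/m)\le2W_B^{\gamma}\,u(1/m).\tag{7}$$

Put $g=\Gamma(1+q\gamma)=\int_0^\infty w^{q\gamma}e^{-w}\,dw\ge1/e$. The tail bound on $W_B$ gives $\mathbb EW_B^{q\gamma}\le1+g$. Apply Hoeffding's inequality to the variables $\min(W_B,\log^2n)^{q\gamma}$. There are at least $n^\delta$ of them, and they are bounded by a power of $\log n$. Hence, w.o.p.,
$$\frac1M\sum_BW_B^{q\gamma}\le2+g\le7g .$$
With (6) and (7), this gives $\|Z_h\|\le2(84Jg)^{1/q}u(1/m)\le168J\sigma(h)$. ∎

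### 3.3 Proof of part (a)

The bandwidth $h_*=r_n^{1/\beta}$ satisfies
$$(\nu h_*)^{-\gamma}(\log n)^b=r_n,\qquad nh_*=n^{a\beta/(a\beta+1)+o(1)} .$$
Thus $h_0=o(h_*)$, and $h_*\le n^{-\delta}$ for some $\delta>0$. Also $\sigma(\theta h_*)\asymp r_n$ for each fixed $\theta>0$.

Fix $\theta\in(0,1]$ so small that $L\theta^\beta r_n\le\sigma(h_*)$ for large $n$. Let $k_*<K$ be the last index with $h_{k_*}\le\theta h_*$. Since $\sigma$ decreases,
$$Lh_k^\beta\le\sigma(h_k)\quad(k\le k_*),\qquad \sigma(h_k)\le\sigma(\theta h_*/\rho)=O(r_n)\quad(k\ge k_*).$$

Let $\Omega$ be the event on which (4) and the bounds of Lemma 2 hold. In both cases, $\mathbb P(\Omega^c)=O(n^{-2q\gamma}\log n)$.

**On $\Omega$.** In (P), the windows with $k\le k_*$ lie in $\mathcal N$. So in both cases Lemma 1 gives
$$\|f_k-f\|\le65D(168J+2)\,\sigma(h_k)\le z_k\qquad(k\le k_*).$$
By the triangle inequality, $\hat k\ge k_*$. The definition of $\hat k$ then yields
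$$\|\hat f-f\|\le\|f_{\hat k}-f_{k_*}\|+\|f_{k_*}-f\|\le z_{\hat k}+2z_{k_*}=O(r_n).$$

**Off $\Omega$.** We always have $\|\hat f-f_0\|\le z_{\hat k}+z_0\le2$. By Lemma 1,
$$\|\hat f-f\|\le2+65D\big(\|Z_{h_0}\|+2L\big).$$
Fix an integer $s\ge2q$. Each cell at bandwidth $h_0$ contains at least $s$ design points. The $s$-th power of its smallest $\xi_i$ is at most the product of any $s$ of its $\xi_i$. Independence and (A2) therefore give $\mathbb EZ_{h_0}(x)^s\le2J\mu^s$ for every $x$.

By Jensen's inequality, $\mathbb E\|Z_{h_0}\|^s\le 2J\mu^s$, so $\mathbb E\|\hat f-f\|^{2q}=O(1)$. By Cauchy–Schwarz,
$$\mathbb E\big[\|\hat f-f\|^q\,\mathbf 1_{\Omega^c}\big]=O\big(n^{-q\gamma}\sqrt{\log n}\big)=o(r_n^q),$$
because $\beta/(a\beta+1)<\gamma$. This proves (1). ∎

### 3.4 Proof of part (b)

The levels $e^{-t},e^{-2t},e^{-4t}$ tend to zero more slowly than any power of $n$, so sampling and fitting errors are negligible there. What remains is the relative error $o(1/t)$ from (A3). Extrapolating to level $1/n=e^{-t^2}$ magnifies it by only $O(t)$. Here are the details.

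**Step 1: the residuals are close to the errors.** At bandwidth $h=n^{-1/2}$, each cell contains at least $\sqrt n/(2J)$ design points. So w.o.p. each cell has a point with $U_i\le n^{-1/4}$. Then $Z_h(x_0)\le2u(n^{-1/4})$ by (5), and Lemma 1 gives, for some $\epsilon>0$,
$$|(P(x_i)-Y_i)-\xi_i|=|P(x_i)-f(x_i)|\le n^{-\epsilon}$$
throughout the window. Corresponding order statistics of the residuals and of the $\xi_i$ therefore differ by at most $n^{-\epsilon}$.

**Step 2: the three quantiles are accurate.** Let $p\in\{e^{-t},e^{-2t},e^{-4t}\}$ and $p_\pm=p\pm n^{-1/8}$. The window has $N\ge\sqrt n/2$ points. By Hoeffding's inequality, w.o.p. fewer than $Np$ of them have $U_i\le p_-$, and more than $Np$ have $U_i\le p_+$.

The $\lceil Np\rceil$-th smallest $\xi_i$ in the window then lies between $\min_iG_{x_i}(p_-)$ and $\max_iG_{x_i}(p_+)$, with $i$ ranging over the window. Both $p$ and $u(p)$ are $n^{-o(1)}$. So (5) and Step 1 give, w.o.p.,
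$$S(p)=u(p)\,(1+o(1/t)).\tag{8}$$

**Step 3: extrapolation.** By the form of $u$ and $\hat u$,
$$\log\frac{\hat u(e^{-st})}{u(e^{-st})}=\alpha_0+\alpha_1s+\alpha_2\log s\qquad(s>0),\tag{9}$$
with coefficients that do not depend on $s$, and with $\alpha_1=(\gamma-\hat\gamma)t$. By (8), the left side is $o(1/t)$ at $s=1,2,4$. The matrix with rows $(1,s,\log s)$, $s=1,2,4$, does not depend on $n$ and has determinant $-\log2$. Hence $\alpha_0,\alpha_1,\alpha_2$ are all $o(1/t)$.

It follows that (9) is $o(1)$ uniformly for $1/t\le s\le t$. Since $t^2=\log n$, we have shown that, w.o.p.,
$$\hat\gamma=\gamma+o(1),\qquad \hat u(p)=(1+o(1))\,u(p)\quad\text{uniformly for }1/n\le p\le1/e .$$

Substituting into (2) gives $\hat\sigma(h)=(1+o(1))\sigma(h)$ uniformly on $[h_0,1]$. As $\sigma(h_0)\to0$, the truncation in (3) is inactive. So w.o.p. $z_k=(2+o(1))\Lambda\sigma(h_k)$ for all $k$, which proves (4). ∎

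## 4. Varying tail parameters under global loss

Remark 3 of [JMR] states that in (L) the parameters may vary with $x$, if the worst rate is taken. The same proof gives this.

Write $\sigma_x$, $\hat\sigma_x$ and $r_{n,x}$ for the quantities above with $x_0=x$. Redefine $\sigma$, $\hat\sigma$ and $r_n$ as their maxima over the design points, and assume $\eta<\min_x a_x\beta/(a_x\beta+1)$. Then the theorem holds in (L) without constant parameters. Three points need checking.

1. The estimates of Section 3.4 are uniform in $x_0$. So w.o.p. they hold at all design points at once.

2. In Lemma 2, use for each block the parameters at its first point $y$, as (5) permits. Then (7) gives
$$V_B^q\le(2\sigma(h))^q\,\frac{W_B^{q\gamma_y}}{\Gamma(1+q\gamma_y)} .$$
These ratios are independent and have means at most $1+e$. The same truncation and Hoeffding bound show that their average is at most $7$ w.o.p.

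3. For fixed $\theta$, we have $\sigma_x(\theta h_*)\le\sigma_x(\theta r_{n,x}^{1/\beta})\asymp r_{n,x}$ uniformly over the design points. The inequality is an equality at a point that maximises $r_{n,x}$. So $\sigma(\theta h_*)\asymp r_n$.

The event $\Omega$ again holds w.o.p., and the rest of Section 3.3 applies unchanged.
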